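\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{A short proof of blowup for the Boussinesq equations on $\mathbb{R}^3$ with dissipative temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inviscid Boussinesq system with thermal diffusion describes an ideal fluid driven by buoyancy. Gao, Zhang and Zhang proved that it has finite energy $C^{1,\alpha}$ solutions on $\R^3$ with an asymptotically self-similar singularity. Their proof starts from Elgindi's Euler profile and its stability theory, and adds energy estimates for the temperature in three weighted Sobolev norms. We give a short proof that uses none of these results and constructs the Euler profile along the way. With a suitable rescaling, the linearized vorticity equation is to leading order a Volterra equation, whose stability follows from an elementary inequality. The temperature is controlled by the maximum principle and local parabolic estimates.
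\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about singularity formation for an incompressible fluid without viscosity whose temperature diffuses. The velocity $u$, the pressure $p$ and the temperature $\theta$ obey
\begin{equation}\label{eq}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p=\theta e_3,\qquad x\in\R^3,\ t\ge0,\\
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta,\\
\dive u=0,\\
(u,\theta)|_{t=0}=(u_0,\theta_0).
\end{cases}
\end{equation}
For $\theta_0=0$ these are the Euler equations. Let $(r,\varphi,z)$ be cylindrical coordinates. If the flow is axisymmetric without swirl, then $\curl u=-\omega e_\varphi$ with $\omega=\partial_ru_z-\partial_zu_r$, and
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=\frac{u_r}{r}\,\omega+\partial_r\theta .
\end{equation}

For the Euler equations in this class, Elgindi \cite{E} constructed self-similar blowup with $C^{1,\alpha}$ velocity and small $\alpha$. He observed that when the vorticity varies slowly with the scale, the Biot--Savart law is dominated by a radial integral operator, and that the resulting model has an explicit self-similar solution $F_*$. Elgindi, Ghoul and Masmoudi \cite{EGM} proved that the exact profile is stable in weighted Sobolev spaces $\mathcal H^k$, $k\geq4$, and obtained solutions of finite energy. Recently Shkoller \cite{Sh}, Chen \cite{Ch} and Shao, Wei, Zhang and Zhang \cite{SWZZ} reached every $\alpha<1/3$ for the Euler equations, by three different methods.

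With thermal diffusion, smooth solutions are global in two dimensions (Chae \cite{Chae}), and so are sufficiently regular axisymmetric solutions without swirl in three dimensions (Hmidi and Rousset \cite{HR}). In contrast, Gao, Zhang and Zhang \cite{GZZ} proved that \eqref{eq} has $C^{1,\alpha}$ solutions that blow up. They take the profile and the coercivity estimates from \cite{E,EGM}. Since the Laplacian is not coercive in $\mathcal H^k$, they rescale the temperature separately and estimate its gradient in three further weighted Sobolev norms. Theirs is the only earlier proof that we know.

\subsection{Main result}
We give a self-contained proof of the main theorem of \cite{GZZ}, in the following form.

\begin{theorem}\label{main}
There is $\alpha_0>0$ such that for every $0<\alpha<\alpha_0$ there are axisymmetric data $u_0\in C^{1,\alpha}\cap L^2(\R^3)$, without swirl and with compactly supported $C^\alpha$ vorticity, and $0\not\equiv\theta_0\in C_0^\infty(\R^3)$, for which \eqref{eq} has a unique solution
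\[
(u,\theta)\in\big(L^2\cap C^{1,\alpha}_{t,x}([0,1)\times\R^3)\big)\times C^{2,\alpha;3,\alpha}([0,1)\times\R^3).
\]
This solution is asymptotically self-similar. There are $\gamma>0$ and a bounded continuous $F\not\equiv0$ such that $(1-t)^{-1}F(x/(1-t)^\gamma)$ solves \eqref{vort} with $\theta=0$, and
\begin{equation}\label{selfsim}
\lim_{t\to1}\ \sup_{x\in\R^3}\big|(1-t)\,\omega\big((1-t)^\gamma x,t\big)-F(x)\big|=0 .
\end{equation}
In particular $\|\omega(t)\|_{L^\infty}\to\infty$ as $t\to1$, at the rate $(1-t)^{-1}$.
\end{theorem}

\begin{rem}
The norms are finite on $[0,T']\times\R^3$ for each $T'<1$. As in \cite{GZZ}, the class for $\theta$ means that $\partial_t^2\theta$, $\partial_t\nabla^2\theta$, $\nabla^3\theta$ and the lower derivatives are $C^\alpha$ in $(t,x)$.
\end{rem}

We now describe the proof. Let $a$ be a small parameter, and let $y=|x|^a$ in the rescaled space variable. There are three ingredients.

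First, we prescribe the length scale exactly, and choose the amplitude so as to freeze the leading coefficient of the vorticity at the origin. Write the rescaled vorticity as $F_*(1+w)$, and let $s$ be the rescaled time. To leading order,
\[
\partial_sw+y\partial_yw=-\int_0^y\frac{2\,\bar w(y')}{(1+y')^2}\,dy',
\]
where $\bar w$ is an angular average of $w$. In the norm $\sup y^{-3/4}|w|$, the left side damps at the rate $3/4$. The right side has norm at most $2/3$, because $(1+y)^2\ge4y$. The inequality $2/3<3/4$ is the whole linear theory, and no orthogonality condition is needed.

Second, we use H\"older norms in the variables $(\log r,\log z)$. There the flow is close to a translation, and the remainder in the Biot--Savart law is bounded by a single dyadic decomposition. The same estimates, applied to a solution and its time translate, show that the solution converges. So no exact profile has to be known in advance.

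Third, the bound $|\nabla u|\lesssim(T-t)^{-1}$, with $T$ the blowup time, is critical for the temperature equation. In a frame moving with the fluid, local estimates apply at the length $\sqrt{T-t}$ and give $\|\theta\|_{C^{2,3/4}}\lesssim(T-t)^{-3/2}$. This crude bound already makes buoyancy decay exponentially in the rescaled equation.

Several ideas are borrowed. The small parameter, the function $F_*$ and the operator $L$ below are Elgindi's \cite{E}; compare also \cite{KS}. Freezing a coefficient at the origin and truncating the profile are done in \cite{EGM}, and the view of the temperature as a perturbation comes from \cite{GZZ}. The Newtonian potential in $\R^7$ is used in \cite{SWZZ}, where profiles are found by Schauder's theorem and relative perturbations are measured with a power weight and the derivatives $r\partial_r,z\partial_z$. Damping in singularly weighted $L^\infty$ and $C^{1/2}$ norms is central to \cite{CH}, and scale-invariant H\"older norms appear in \cite{EJ}. Lemma \ref{elliptic} is a partial Schauder estimate in the spirit of \cite{DK}, and the moving frame is familiar from \cite{CV}. We use no theorem from these papers.

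\section{Preliminaries}
\subsection{Notations}
Set $\rho=|x|$, $\beta=\arctan(z/r)$ and $\jx=(1+\rho^2)^{1/2}$. Throughout, $\omega,\theta,u_z$ are odd in $z$ and $u_r$ is even, so it suffices to work on $Q=\{r>0,\ z>0\}$. The letter $C$ denotes absolute constants, and $a>0$ is small in terms of them. Constants $C_a$ may depend on $a$. Put
\[
y=\rho^a,\qquad \phi=\frac{y^{3/4}}{1+y}.
\]
We identify $Q$ with $\R^2$ through $(\log r,\log z)$. The gradient in these variables is $D=(D_1,D_2)=(r\partial_r,z\partial_z)$. We also write
\[
S=D_1+D_2=\rho\partial_\rho,\qquad n=D\log\rho=\rho^{-2}(r^2,z^2).
\]
Let $[g]$ be the H\"older seminorm of exponent $1/2$ on this copy of $\R^2$, and define
\[
\|g\|_0=\sup|g|+[g],\qquad \|g\|_1=\|g\|_0+\|Dg\|_0 .
\]
These norms are invariant under dilations of $x$, and
\begin{equation}\label{basic}
\|gh\|_0\le\|g\|_0\|h\|_0,\qquad \|gh\|_1\le\|g\|_1\|h\|_1,\qquad [g]^2\le2\sup|g|\,\sup|Dg| .
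\end{equation}
A \emph{weight} is a product of powers of $r,z,\rho$ and $c+y$, where $c>0$ and the exponents are bounded. A weight $q$ satisfies $|Dq|+|D^2q|\le Cq$. Hence $\|q\|_1\le C\sup q$, and $\|g/q\|_1$ is comparable to $\|g/q\|_0+\|(Dg)/q\|_0$. We use this without comment.

Besides the maximum principle and interpolation in H\"older spaces, we need the following classical facts, where $0<\sigma<1$ and the H\"older norms are Euclidean.
\begin{enumerate}
\item[(A)] If $\Delta U=\dive H$ in $B_1$, then $\|U\|_{C^{1,\sigma}(B_{1/2})}\le C_\sigma(\|U\|_{L^\infty(B_1)}+\|H\|_{C^\sigma(B_1)})$ \cite[Ch.~8]{GT}. The Leray projection $\mathbb P$ is bounded on $C^\sigma\cap L^2(\R^3)$.
\item[(B)] If $\partial_\tau\Theta+B\cdot\nabla\Theta=\Delta\Theta$ in $B_1\times(-1,0]$ and $|B|+|\nabla B|\le M$, then $\|\Theta(0)\|_{C^{2,3/4}(B_{1/2})}\le C_M\sup|\Theta|$. On a shorter time interval the same holds after adding the $C^3(B_1)$ norm of the initial value to $\sup|\Theta|$. This is the local $W^{2,1}_p$ estimate with $p>20$, applied to $\Theta$ and then to $\nabla\Theta$ \cite[Ch.~IV, \S\S9--10]{LSU}.
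\item[(C)] If $B$ and $H$ lie in the parabolic space $C^{\sigma,\sigma/2}(\R^3\times[0,T'])$, then the bounded solution of $\partial_t\Theta+B\cdot\nabla\Theta=\Delta\Theta+H$ with $C^{2,\sigma}$ data lies in $C^{2+\sigma,1+\sigma/2}$ \cite[Ch.~IV, \S5]{LSU}.
\item[(D)] A continuous map of a nonempty compact convex subset of a Fr\'echet space into itself has a fixed point \cite{Ty}.
\end{enumerate}

\subsection{Coordinate transformation}
Regard a function on $Q$ as a function of $X=(X',X'')\in\R^4\times\R^3$, with $r=|X'|$ and $z=|X''|$. Let $d\mu=dY/(|Y'||Y''|)$. On such functions $d\mu=8\pi^3\rho^4\cos^2\beta\sin\beta\,d\rho\,d\beta$. For $\|\omega/\phi\|_0<\infty$ define the Newtonian potential
\[
\Psi(X)=\Psi_\omega(X)=c_7\int_{\R^7}|X-Y|^{-5}\omega(Y)\,d\mu(Y),\qquad c_7=\frac{3}{16\pi^3}.
\]
It solves $-\Delta_{\R^7}\Psi=\omega/(rz)$, that is,
\begin{equation}\label{poisson}
z^2(D_1^2+2D_1)\Psi+r^2(D_2^2+D_2)\Psi=-rz\,\omega\qquad\text{in }Q.
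\end{equation}
Set
\[
V=V_\omega=(V_1,V_2)=(\Psi+D_2\Psi,\ -2\Psi-D_1\Psi).
\]
The field with $u_r=rV_1$ and $u_z=zV_2$ is divergence free, and it has vorticity $\omega$ by \eqref{poisson}. Moreover $u\cdot\nabla=V\cdot D$. The main part of $\Psi$ is
\[
L\omega(\rho)=c_7\int_{|Y|>\rho}|Y|^{-5}\omega\,d\mu=\int_\rho^\infty A\omega(\rho')\frac{d\rho'}{\rho'},\qquad A\omega=\frac32\int_0^{\pi/2}\omega\cos^2\beta\sin\beta\,d\beta .
\]
Let $\Gamma=(\cos^2\beta\sin\beta)^{a/3}$, so that $A\Gamma$ is a number in $[\frac14,\frac12]$. Elgindi's approximate profile is
\begin{equation}\label{Fstar}
F_*=\frac{\Gamma}{A\Gamma}\,\frac{2ay}{(1+y)^2}=\frac{2a}{A\Gamma}\,\frac{(r^2z)^{a/3}}{(1+y)^2}.
\end{equation}
Since $d\rho/\rho=dy/(ay)$, it satisfies
\begin{equation}\label{Fid}
LF_*=\frac2{1+y},\qquad D\log F_*=\frac a3(2,1)-\frac{2ay}{1+y}\,n .
\end{equation}

\subsection{The setup}
We look for the vorticity in the form
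\begin{equation}\label{rescale}
\omega(x,t)=\frac1{\lambda(s)}W(e^{s/a}x,s),\qquad t=\int_0^s\lambda,\qquad \lambda(s)=\exp\Big(-\int_0^s\kappa\Big),\qquad \kappa=LW|_{\rho=0}-1 .
\end{equation}
From now on $\Psi=\Psi_W$ and $V=V_W$ unless another subscript is shown. The velocity is
\begin{equation}\label{velocity}
u(x,t)=\lambda^{-1}e^{-s/a}U(e^{s/a}x,s),\qquad U=rV_1e_r+zV_2e_3,
\end{equation}
with $V$ extended evenly in $z$. Equation \eqref{vort} becomes
\begin{equation}\label{Weq}
\partial_sW+\tfrac1aSW+V\cdot DW=(V_1-\kappa)W+\lambda^2(\partial_r\theta)(e^{-s/a}x,t).
\end{equation}
Substitute
\[
W=F_*\,(1+y^{3/4}v).
\]
This produces the coefficient $N=V_1-\kappa-(\frac1aS+V\cdot D)\log F_*$. By \eqref{Fid} and the identity $2V_1+V_2=2D_2\Psi-D_1\Psi$, we have $N=Kv+\mathcal RW$ with the linear operators
\begin{align}
Kv&=LW-LW|_{\rho=0}+\frac{2y}{1+y}=-\int_0^y\frac{2\,y'^{3/4}}{(1+y')^2}\,\bar v(y')\,dy',\qquad \bar v=\frac{A(\Gamma v)}{A\Gamma},\label{K}\\
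\mathcal RW&=(\Psi-LW)+D_2\Psi-\frac a3(2D_2\Psi-D_1\Psi)+\frac{2ay}{1+y}\,V\cdot n .\label{Rdef}
\end{align}
Since $(\frac1aS+V\cdot D)\log y=1+aV\cdot n$, equation \eqref{Weq} is equivalent to
\begin{equation}\label{veq}
\partial_sv+\tfrac1aSv+V\cdot Dv+\tfrac34v=G+f,
\end{equation}
where
\begin{equation}\label{Gf}
G=y^{-3/4}N+\big(N-\tfrac34aV\cdot n\big)v,\qquad f=\frac{\lambda^2\,(\partial_r\theta)(e^{-s/a}x,t)}{y^{3/4}F_*}.
\end{equation}
Theorem \ref{main} will follow from a global result for this equation.

\begin{theorem}\label{thm2}
There is $a_0>0$ with the following property. Let $0<a<a_0$ and $\|v_0\|_1\le\sqrt a$, and let $\vartheta\in C_0^\infty(\R^3)$ be axisymmetric and odd in $z$. If $\delta>0$ is small enough, then \eqref{veq}, coupled to the temperature equation through \eqref{rescale} and \eqref{velocity}, has a solution for all $s\ge0$ with data $v_0$ and $\theta_0=\delta\vartheta$. There is a function $v_\infty$ such that
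\[
\|v(s)\|_1\le\sqrt a,\qquad \|v(s)-v_\infty\|_0\le Ce^{-s/20}.
\]
\end{theorem}

\section{Estimates for the rescaled vorticity equation}
\subsection{Estimates of the nonlocal terms}
At a fixed time, $\kappa$, $V$ and $G$ are determined by $v$. The next proposition collects what we need about this dependence.

\begin{prop}\label{nonlocal}
Let $\|v\|_1\le\sqrt a$. Then
\begin{gather}
|\kappa-1|\le C\sqrt a,\qquad |V|\le C(1+y)^{-1/4},\qquad \|DV\|_0\le Ca,\label{Vest}\\
\|G\|_1\le\big(\tfrac23+C\sqrt a\big)\sqrt a .\label{Gest}
\end{gather}
If $\kappa',V',G'$ correspond to another function with $\|v'\|_1\le\sqrt a$, then
\begin{equation}\label{diffest}
|\kappa-\kappa'|+\|V-V'\|_0\le C\|v-v'\|_0,\qquad \|G-G'\|_0\le\big(\tfrac23+C\sqrt a\big)\|v-v'\|_0 .
\end{equation}
If a sequence in this ball converges pointwise, the corresponding $\kappa$, $V$, $G$ converge to those of the limit, the last two in $C^1_{loc}(Q)$.
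\end{prop}

The proof rests on an elliptic estimate whose constant does not depend on $a$.

\begin{lemma}\label{elliptic}
For $k=0,1$ we have $\|(\Psi_\omega-L\omega)/\phi\|_k+\|(D\Psi_\omega)/\phi\|_k\le C\|\omega/\phi\|_k$.
\end{lemma}

\begin{proof}
In this proof $\Psi=\Psi_\omega$. We first take $k=0$ and $\|\omega/\phi\|_0=1$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. With $\tau=|X-Y|/|X|$, split the kernel of $\Psi$ by the partition
\[
1=\big(1-\chi(\tau)\big)+\sum_{j\ge0}\big(\chi(2^j\tau)-\chi(2^{j+1}\tau)\big).
\]
This gives $\Psi=\Psi_{\rm far}+\sum_j\Psi_j$. Each piece is a function of $(r,z)$ and is smooth for $X\ne0$. Each kernel is homogeneous of degree $-5$ and $\mu$ is homogeneous of degree $5$, so each piece commutes with dilations.

To estimate the pieces at a given point, dilate so that $|X|=1$, and divide $\omega$ by the value of $\phi$ at the original point. Since $|S\log\phi|\le a$, we then have
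\begin{equation}\label{normalized}
|\omega(Y)|\le\max(|Y|,|Y|^{-1})^{1/2},\qquad |\omega(Y)-\omega(Y/|Y|)|\le C|X-Y|^{1/2}\quad\text{if }|X-Y|\le\tfrac14 .
\end{equation}

\textbf{Step 1: the far part.} The kernel of $\Psi_{\rm far}-L\omega$ is bounded by $C(1+|Y|)^{-6}$. So are the first two $X$-derivatives of the kernel of $\Psi_{\rm far}$. Also
\[
\int_0^\infty(1+\rho)^{-6}\max(\rho,\rho^{-1})^{1/2}\rho^4\,d\rho<\infty,\qquad DL\omega=-n\,A\omega .
\]
Undoing the normalization, we find that $\Psi_{\rm far}-L\omega$, $D\Psi_{\rm far}$ and their $D$-derivatives are bounded by $C\phi$. By \eqref{basic} they contribute at most $C$ to the required norms.

\textbf{Step 2: the dyadic parts.} Let $h=2^{-j}$. The kernel of $\Psi_j$ is supported in the ball $B=B(X,h/4)\subset\R^7$, and its $i$-th derivatives are $O(h^{-5-i})$. One of $|Y'|,|Y''|$ is bounded below on $B$. Integrating the reciprocal of the other over a ball in $\R^3$ or $\R^4$ gives $\mu(B)\le Ch^7/(h+rz)$. Thus
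\begin{equation}\label{dy1}
|\nabla^i\Psi_j|\le\frac{Ch^{2-i}}{h+rz},\qquad i=0,1,2 .
\end{equation}
If $\omega(Y)$ is replaced by $\omega(Y/|Y|)$, then $\Psi_j$ becomes homogeneous of degree $0$ and $S\Psi_j$ vanishes identically. We may therefore subtract $\omega(Y/|Y|)$ from $\omega(Y)$ when computing $S\Psi_j$. By \eqref{normalized} and $\mu(B)\le Ch^6$,
\begin{equation}\label{dy2}
|\nabla^iS\Psi_j|\le Ch^{-6-i}\,h^{1/2}\,h^6=Ch^{1/2-i},\qquad i=0,1 .
\end{equation}
Now use the identities
\[
D_1=\frac{r^2}{\rho^2}S+\frac{rz}{\rho^2}(z\partial_r-r\partial_z),\qquad D_2=S-D_1 .
\]
Let $g_j$ be any of $\Psi_j$, $D_1\Psi_j$, $D_2\Psi_j$. The factor $rz$ cancels the denominator in \eqref{dy1}, so \eqref{dy1} and \eqref{dy2} give $|g_j|\le Ch^{1/2}$ and $|Dg_j|\le Ch^{-1/2}$. Undoing the normalization,
\[
|g_j/\phi|\le C2^{-j/2},\qquad |D(g_j/\phi)|\le C2^{j/2}\qquad\text{on }Q .
\]
Since $\sum_j\min(2^{-j/2},2^{j/2}\ell)\le C\ell^{1/2}$ for all $\ell>0$, we obtain $\|\sum_jg_j/\phi\|_0\le C$. This settles $k=0$.

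\textbf{Step 3: the case $k=1$.} Let $\|\omega/\phi\|_1=1$. We have $\|(DL\omega)/\phi\|_0=\|nA\omega/\phi\|_0\le C$, so only $D^2\Psi$ remains. Commutation with dilations gives $S\Psi_\omega=\Psi_{S\omega}$, whence $\|(DS\Psi)/\phi\|_0\le C$ by the case $k=0$. Inserting $D_2^2=D_1^2-(D_1-D_2)S$ in \eqref{poisson}, we get
\[
\rho^2D_1^2\Psi=r^2(D_1-D_2)S\Psi-2z^2D_1\Psi-r^2D_2\Psi-rz\,\omega .
\]
Hence $\|(D_1^2\Psi)/\phi\|_0\le C$. The other second derivatives are linear combinations of $D_1^2\Psi$ and the components of $DS\Psi$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{nonlocal}}]
Let $k\in\{0,1\}$. Direct integration gives $|L\omega|\le Ca^{-1}(1+y)^{-1/4}\|\omega/\phi\|_0$, and $\|DL\omega\|_0\le C\|\omega/\phi\|_0$. With Lemma \ref{elliptic} this yields
\begin{gather*}
|V_\omega|\le Ca^{-1}(1+y)^{-1/4}\|\omega/\phi\|_0,\qquad \|V_\omega\|_k\le Ca^{-1}\|\omega/\phi\|_k,\qquad\|DV_\omega\|_0\le C\|\omega/\phi\|_1,\\
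\|\mathcal R\omega\|_k+\|y^{-3/4}\mathcal R\omega\|_k\le C\|\omega/\phi\|_k .
\end{gather*}
For the last line, note that the weights $\phi$, $y^{-3/4}\phi$, $y/(1+y)$ and $y^{1/4}/(1+y)$ are at most $1$, and that $V$ appears in \eqref{Rdef} with a factor $a$. By \eqref{Fstar},
\[
\|W/\phi\|_1\le Ca,\qquad \|(W-W')/\phi\|_0\le Ca\|v-v'\|_0,
\]
where $W'=F_*(1+y^{3/4}v')$. Since $\kappa=1$ when $v=0$, we obtain \eqref{Vest} and the first half of \eqref{diffest}.

It remains to bound $K$. The average $\bar v$ satisfies $|\bar v|\le\sup|v|$ and $\|\bar v\|_0\le C\|v\|_0$. As $(1+y)^2\ge4y$,
\begin{equation}\label{key}
|Kv|\le\sup|v|\int_0^y\frac{y'^{3/4}}{2y'}\,dy'=\frac23\,y^{3/4}\sup|v| .
\end{equation}
The integral in \eqref{K} converges at infinity, so also $|Kv|\le C\sup|v|$. Differentiation brings out a factor $a$:
\[
DKv=-an\,\frac{2y^{7/4}}{(1+y)^2}\,\bar v,\qquad D(y^{-3/4}Kv)=-an\Big(\frac34y^{-3/4}Kv+\frac{2y}{(1+y)^2}\,\bar v\Big).
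\]
By \eqref{basic}, $[y^{-3/4}Kv]\le C\sqrt a\,\|v\|_0$, and then $\|D(y^{-3/4}Kv)\|_0\le Ca\|v\|_0$. Therefore
\[
\|y^{-3/4}Kv\|_1\le\big(\tfrac23+C\sqrt a\big)\|v\|_0,\qquad \|Kv\|_1\le C\|v\|_0 .
\]
Consequently
\[
\|y^{-3/4}N\|_1\le\big(\tfrac23+C\sqrt a\big)\sqrt a,\qquad \|N-\tfrac34aV\cdot n\|_1\le C\sqrt a .
\]
When $v$ is replaced by $v'$, these two functions change in $\|\cdot\|_0$ by at most $(\frac23+C\sqrt a)\|v-v'\|_0$ and $C\|v-v'\|_0$ respectively. Now \eqref{Gest} and \eqref{diffest} follow from \eqref{Gf}.

Finally, pointwise convergence of $v$ gives pointwise convergence of $\Psi$, $LW$, $Kv$ and $\kappa$ by dominated convergence. The uniform H\"older bounds above and the Arzel\`a--Ascoli theorem give the last assertion.
\end{proof}

\subsection{Estimate of the advection term}
\begin{lemma}\label{transport}
Let $V$ and $H$ be continuous on $[0,\infty)\times Q$, with $V$ satisfying \eqref{Vest} at each time. The solution of $\partial_sg+\frac1aSg+V\cdot Dg+\frac34g=H$ satisfies, for $k=0,1$ and $\nu=\frac34-Ca$,
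\[
\|g(s)\|_k\le e^{-\nu s}\|g(0)\|_k+\int_0^se^{-\nu(s-s')}\|H(s')\|_k\,ds' .
\]
\end{lemma}
\begin{proof}
Let $\Phi_{s,s'}:\R^2\to\R^2$ be the flow of $a^{-1}(1,1)+V$ from time $s$ back to time $s'=s-\tau$. Then
\begin{equation}\label{duhamel}
g(s)=e^{-3s/4}g(0)\circ\Phi_{s,0}+\int_0^se^{-3(s-s')/4}H(s')\circ\Phi_{s,s'}\,ds' .
\end{equation}
The matrix $M=D\Phi_{s,s-\tau}$ solves $\partial_\tau M=-(DV\circ\Phi)M$. Since $\|DV\|_0\le Ca$, Gronwall's inequality gives first $|M|\le e^{Ca\tau}$, and then $[M]\le Ca\tau e^{Ca\tau}$. Hence $\|M\|_0\le e^{Ca\tau}$ with a larger $C$. By the chain rule and \eqref{basic}, composition with $\Phi_{s,s-\tau}$ multiplies $\|\cdot\|_k$ by at most $e^{Ca\tau}$. Insert this in \eqref{duhamel}.
\end{proof}

\section{Gradient estimates for the temperature}
In this section $v$ is any continuous function on $[0,\infty)\times Q$ with $\|v(s)\|_1\le\sqrt a$. It need not solve an equation. Define $\lambda$, $t$ and $u$ by \eqref{rescale} and \eqref{velocity}. By \eqref{Vest} we have $|\kappa-1|\le\frac1{10}$. Thus $T=\int_0^\infty\lambda\,ds$ is finite, and
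\begin{equation}\label{time}
\lambda\le e^{-9s/10},\qquad \tfrac{10}{11}\lambda\le T-t\le\tfrac{10}9\lambda .
\end{equation}
Constants $C_*$ depend only on $a$ and $\vartheta$.

\begin{prop}\label{force}
The problem $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$, $\theta(0)=\delta\vartheta$, has a unique bounded solution on $[0,T)$. The function $f$ in \eqref{Gf} satisfies $\|f(s)\|_1\le C_*\delta\,e^{-s/5}$.
\end{prop}

We need one lemma on the velocity and one on the temperature. Write $d=\min(r,|z|)$ for the distance to the union of the axis and the plane $z=0$.

\begin{lemma}\label{vel}
On $\R^3$ we have $\dive U=0$, $\curl U=-We_\varphi$ and $\|\nabla U\|_{C^{a/3}(\R^3)}\le C_a$. Moreover
\begin{equation}\label{uest}
|\nabla u|\le\frac{C_a}{T-t},\qquad |u|\le Cm(t)\jx,\qquad\text{where }m=\lambda^{-1}e^{-s/4}\text{ and }\int_0^Tm\,dt=4 .
\end{equation}
\end{lemma}
\begin{proof}
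By \eqref{Vest}, $|U|\le C\rho(1+y)^{-1/4}\le C\rho^{1-a/4}$. With $dt=\lambda\,ds$, this gives the bound on $|u|$.

The identities for $\dive U$ and $\curl U$ hold where $d>0$. They extend to $\R^3$ as distributions, because $U$ is locally bounded, the axis has codimension two, $U_r$ is even in $z$, and $U_z=O(|z|)$.

Next, $|W|+|DW|\le C\Gamma y(1+y)^{-5/4}$ and $\Gamma\le(d/\rho)^{a/3}$. So $\Omega=We_\varphi$ satisfies
\[
|\Omega|+d\,|\nabla\Omega|\le C\Big(\frac{d}{\max(1,\rho)}\Big)^{a/3}.
\]
Let $R=\frac12\max(1,|x|)$. For two points $p,p'\in B(x,R)$, use the gradient bound if $|p-p'|\le d(p)/2$, and the size bound otherwise. This shows that the $C^{a/3}$ seminorm of $\Omega$ on $B(x,R)$ is at most $CR^{-a/3}$. Also $|\Omega|\le C$ and $|U|\le CR$ there, and $\Delta U=\curl\Omega$. Fact (A), rescaled to $B(x,R)$, bounds $\nabla U$. The bound on $\nabla u$ follows from \eqref{time}.
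\end{proof}

\begin{lemma}\label{temp}
The solution $\theta$ in Proposition \ref{force} exists, is unique, axisymmetric and odd in $z$, and
\begin{equation}\label{thetaest}
\|\theta(t)\|_{C^{2,3/4}(B(x,1))}\le C_*\delta\,\lambda^{-3/2}\jx^{-10}.
\end{equation}
\end{lemma}
\begin{proof}
On each $[0,T']$ with $T'<T$, the drift $u$ is continuous and uniformly Lipschitz in $x$. A bounded solution is obtained by cutting off $u$ at large $|x|$ and passing to the limit with (B). The maximum principle holds for drifts of linear growth. It gives uniqueness, hence the symmetries.

By \eqref{uest}, the function $\jx^{-10}\exp\big(C\int_0^t(1+m)\big)$ is a supersolution for large $C$. Therefore
\begin{equation}\label{decay}
|\theta|\le C_*\delta\jx^{-10}\qquad\text{on }\R^3\times[0,T).
\end{equation}
Fix $(x,t)$ and let $h=\sqrt{T-t}\le2$. Let $Z$ be the trajectory of $u$ with $Z(t)=x$. By \eqref{uest}, $\langle Z\rangle$ stays comparable to $\jx$. For $|\xi|<1$, $-1<\tau\le0$ and $t'=t+h^2\tau\ge0$, set
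\[
\Theta(\xi,\tau)=\theta(Z(t')+h\xi,t'),\qquad B(\xi,\tau)=h\big(u(Z(t')+h\xi,t')-u(Z(t'),t')\big).
\]
Then $\partial_\tau\Theta+B\cdot\nabla\Theta=\Delta\Theta$. Since $T-t'\ge h^2$, \eqref{uest} gives $|B|+|\nabla B|\le C_a$. If the cylinder reaches $t'=0$, the initial value of $\Theta$ has $C^3$ norm at most $C_*\delta\jx^{-10}$. In either case, (B) and \eqref{decay} give
\[
\|\Theta(0)\|_{C^{2,3/4}(B_{1/2})}\le C_*\delta\jx^{-10}.
\]
Scaling back costs a factor $h^{-11/4}\le C\lambda^{-3/2}$. Pairs of points more than $h/2$ apart are handled by the resulting bound $|\nabla^2\theta|\le C_*\delta h^{-2}\jx^{-10}$. This proves \eqref{thetaest}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{force}}]
Let $g=\partial_r\theta(\cdot,t)$ and $E=\delta\lambda^{-3/2}$. By \eqref{Fstar} and dilation invariance of the norm,
\[
\|f(s)\|_1\le Ca^{-1}\lambda^2e^{s/4}\,\|qg\|_1,\qquad q=\frac{(e^{-s}+\rho^a)^2}{(r^2z)^{a/3}\rho^{3a/4}}\le C\jx\min(1,d)^{-2a}.
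\]
Let $\mathcal D$ be the unit disc around $x\in Q$ in the variables $(\log r,\log z)$, and take norms on $\mathcal D$ in these variables. By symmetry, $g$ vanishes for $r=0$ and for $z=0$. So \eqref{thetaest} gives
\[
\sup_{\mathcal D}|g|\le C_*E\min(1,d)\jx^{-10},\qquad \|g\|_{C^{1,3/4}(\mathcal D)}\le C_*E\jx^{-8}.
\]
Since $\frac32=\frac67\cdot\frac74$, interpolation yields $\|g\|_{C^{1,1/2}(\mathcal D)}\le C_*E\min(1,d)^{1/7}\jx^{-8}$. As $q$ is a weight and $2a<\frac17$, we conclude that $\|qg\|_1\le C_*E$. By \eqref{time},
\[
\|f(s)\|_1\le C_*\delta\,\lambda^{1/2}e^{s/4}\le C_*\delta\,e^{-s/5}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Choose $\delta$ so that Proposition \ref{force} gives $\|f(s)\|_1\le ae^{-s/5}$.

\textbf{Step 1: existence.} Let $\mathcal B$ be the set of continuous functions $v$ on $[0,\infty)\times Q$ with
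\[
\|v(s)\|_1\le\sqrt a,\qquad |v(s)-v(s')|\le a^{-1}|s-s'| .
\]
It is convex, and compact for locally uniform convergence. Given $v\in\mathcal B$, form $V$, $G$, $\theta$ and $f$. Let $\mathcal Tv=g$ be the solution of
\[
\partial_sg+\tfrac1aSg+V\cdot Dg+\tfrac34g=G+f,\qquad g(0)=v_0 .
\]
By \eqref{Gest}, $\|G+f\|_1\le(\frac23+C\sqrt a)\sqrt a\le\nu\sqrt a$. Lemma \ref{transport} then gives $\|g(s)\|_1\le\sqrt a$, and the equation gives $|\partial_sg|\le Ca^{-1/2}\le a^{-1}$. So $\mathcal T$ maps $\mathcal B$ into itself.

To check continuity, let $v_j\to v$ in $\mathcal B$. Then $v_j(s_j)\to v(s)$ whenever $s_j\to s$. By the last part of Proposition \ref{nonlocal}, $\kappa_j$, $V_j$ and $G_j$ converge locally uniformly in space and time. Hence so do $\lambda_j$ and $t_j$. By \eqref{time}, $T_j\to T$, and by \eqref{uest}, $u_j\to u$ locally uniformly on $\R^3\times[0,T)$. By \eqref{thetaest} and the equation, the $\theta_j$ and their first two space derivatives are locally equicontinuous there. Every limit is a bounded solution with drift $u$ and data $\delta\vartheta$, so it equals $\theta$. Thus $f_j\to f$, and \eqref{duhamel} shows that $\mathcal Tv_j\to\mathcal Tv$. By (D), $\mathcal T$ has a fixed point $v$, which is the required solution.

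\textbf{Step 2: convergence.} Fix $\tau>0$, let primes denote values at time $s+\tau$, and put $g=v-v'$. Then
\[
\partial_sg+\tfrac1aSg+V\cdot Dg+\tfrac34g=(G-G')-(V-V')\cdot Dv'+(f-f').
\]
By \eqref{diffest} and $\|Dv'\|_0\le\sqrt a$, the right side has $\|\cdot\|_0$ norm at most $(\frac23+C\sqrt a)\|g\|_0+2ae^{-s/5}$. For small $a$ we have $\nu-\frac23-C\sqrt a\ge\frac1{20}$. Lemma \ref{transport} with $k=0$ and Gronwall's inequality give $\|g(s)\|_0\le Ce^{-s/20}$, uniformly in $\tau$. So $v(s)$ converges at this rate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\alpha_0=a_0/12$, $a=12\alpha$ and $\sigma=a/3=4\alpha$. With $\chi$ as in Lemma \ref{elliptic}, take
\[
\omega_0=\chi(ay)F_*,\qquad\text{that is,}\qquad v_0=y^{-3/4}\big(\chi(ay)-1\big).
\]
Then $\|v_0\|_1\le Ca^{3/4}\le\sqrt a$ once $a_0$ is small. The vorticity $\omega_0e_\varphi$ has compact support, and it is $C^\sigma$ by Lemma \ref{vel}. Choose $\vartheta\not\equiv0$ supported in $\{d>0\}$, and let $(v,\theta)$ be given by Theorem \ref{thm2}. Define $\omega$ and $u$ on $[0,T)$ by \eqref{rescale} and \eqref{velocity}. Then \eqref{vort} holds where $d>0$.

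In Steps 1 and 2 we work on $[0,T']$ with $T'<T$, and bounds may depend on $T'$ and on the solution.

\textbf{Step 1: finite energy and uniqueness.} Integrate \eqref{vort} along trajectories. By \eqref{uest}, \eqref{thetaest} and the compact support of $\omega_0$, we get $|\omega|\lesssim\jx^{-10}$. The Biot--Savart integral of $\curl u$ is therefore $O(\jx^{-2})$, and it vanishes at the origin by symmetry. Its difference from $u$ is harmonic, is $o(|x|)$ at infinity, and vanishes at the origin. So the two fields coincide. With Lemma \ref{vel}, $u$ is bounded in $C^{1,\sigma}\cap L^2$.

Since $u$, $\nabla u$ and $\nabla\theta$ are continuous, the vector form of \eqref{vort} extends across $\{d=0\}$ in distributions. It says that the $L^2$ field
\[
u(t)-u_0+\int_0^t\mathbb P(u\cdot\nabla u-\theta e_3)\,dt'
\]
is curl free. This field is also divergence free, so it vanishes. Thus $(u,\theta)$ solves \eqref{eq}.

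Let $(u',\theta')$ be another solution in the stated class with the same data. The barrier used for \eqref{decay} shows that $\theta'\in L^2$. The usual energy estimate for $e=\|u-u'\|_{L^2}^2+\|\theta-\theta'\|_{L^2}^2$ is
\[
\frac{de}{dt}\le C\big(1+\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)e,
\]
and it gives $e=0$.

\textbf{Step 2: regularity.} By (A), \eqref{thetaest} and the equations, $u$ and $\theta$ are Lipschitz in time with values in $C^\sigma\cap L^2$. Interpolating with the $C^{1,\sigma}$ bound, $u$ is $C^{\sigma/2}$ in time with values in $C^{1,\sigma/2}$. Hence $\partial_tu=\mathbb P(\theta e_3-u\cdot\nabla u)$ is $C^{\sigma/2}$ in time with values in $C^{\sigma/2}$. So $u\in C^{1,2\alpha}_{t,x}$.

Now apply (C) with exponent $2\alpha$, first to $\theta$, then to $\partial_i\theta$ and $\partial_t\theta$. The differentiated equations have sources $-\partial_iu\cdot\nabla\theta$ and $-\partial_tu\cdot\nabla\theta$, which lie in $C^{2\alpha,\alpha}$. Their data are $\partial_i\theta_0$ and $\Delta\theta_0-u_0\cdot\nabla\theta_0$. Both are in $C_0^\infty$, because $\omega_0$, and hence $u_0$, is smooth in $\{d>0\}$. Thus $\nabla^3\theta$, $\partial_t\nabla^2\theta$, $\partial_t^2\theta$ and the lower derivatives belong to $C^\alpha_{t,x}$.

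\textbf{Step 3: the singularity.} Let $W_\infty=F_*(1+y^{3/4}v_\infty)$, where $\|v_\infty\|_1\le\sqrt a$. It is not zero, since $W_\infty/F_*\to1$ at the origin. The weight $y^{3/4}F_*$ is bounded, so $W(s)\to W_\infty$ uniformly. By \eqref{diffest}, $\kappa(s)$ converges exponentially fast to some $\kappa_\infty\in[\frac9{10},\frac{11}{10}]$. Therefore $\lambda e^{\kappa_\infty s}$ has a positive limit. With $\gamma=1/(a\kappa_\infty)$ it follows that
\[
\frac{T-t}{\lambda}\to\frac1{\kappa_\infty},\qquad e^{s/a}(T-t)^\gamma\to\ell\quad\text{for some }\ell\in(0,\infty).
\]
Since $SW_\infty$ is bounded, we obtain, uniformly in $x$,
\[
(T-t)\,\omega\big((T-t)^\gamma x,t\big)=\frac{T-t}{\lambda}\,W\big(e^{s/a}(T-t)^\gamma x,s\big)\longrightarrow F(x):=\frac{W_\infty(\ell x)}{\kappa_\infty}.
\]
Integrate \eqref{Weq} over $[s,s+1]$ and let $s\to\infty$. The last term equals $y^{3/4}F_*f$ and disappears in the limit. Dividing by $\kappa_\infty^2$, we find
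\[
F+\gamma SF+V_F\cdot DF=(V_F)_1\,F .
\]
This is the equation for a self-similar solution of \eqref{vort} with $\theta=0$, and it is invariant under dilations of $F$.

Finally, \eqref{eq} is invariant under
\[
u\mapsto T^{1/2}u(T^{1/2}x,Tt),\qquad \theta\mapsto T^{3/2}\theta(T^{1/2}x,Tt).
\]
This moves the blowup time to $1$, preserves the properties of the data, and replaces $F$ by a dilate. We obtain \eqref{selfsim}, and in particular $(1-t)\|\omega(t)\|_{L^\infty}\to\|F\|_{L^\infty}>0$.
\end{proof}

\end{document}
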